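# The facets of the quarter-turn symmetric alternating sign matrix polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all facets of the convex hull of the $n\times n$ quarter-turn symmetric alternating sign matrices. We show that there are $2^{\Theta(n^2)}$ of them; the best previous lower bound was $2^{\Omega(n)}$. We also show that the polytope is a union of unimodular simplices, so it has the integer Carathéodory and integer decomposition properties. This answers questions of Madarasi.

## 1. Introduction

An *alternating sign matrix* (ASM) is a square integer matrix whose rows and columns sum to $1$ and whose row and column prefix sums lie in $\{0,1\}$. ASMs of order $n$ invariant under a quarter turn (QTSASMs) exist exactly when $n\not\equiv2\pmod 4$, which we assume throughout. Let $P=P_n$ be their convex hull, and let $N_n$ be its number of facets.

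### Previous results

Behrend and Knight [1] and Striker [9] described the convex hull of all ASMs. Madarasi [6] treated the seven non-trivial dihedral symmetry classes. For six of them he found all facets and proved the *integer Carathéodory property* [5]: every integer point of the $\nu$-th dilate is a non-negative integer combination, with coefficient sum $\nu$, of affinely independent integer points of the polytope.

For the quarter-turn class, he derived a redundant linear description from the Edmonds–Johnson theorem [2], found the dimension, and proved
$$\mathrm{Cat}_{\lfloor n/2\rfloor-1}-1\le N_n\le 5^{\lfloor n^2/4\rfloor}+n(n-1).$$
The lower bound is $2^{n-O(\log n)}$, and he noted that computed values are consistent with exponential growth in $n$. He asked for the full facet structure, for the growth of $N_n$, and whether $P_n$ has the integer Carathéodory property or at least the integer decomposition property. To my knowledge, these are the best previous results.

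### New results

Let $V=\{0,\dots,n\}^2$ be the grid, with $\ell_1$-distance $d$ and rotation $R(p,q)=(q,n-p)$. *Orbits* are orbits of $R$. Put $m=\lfloor n/2\rfloor$. For a matrix $X=(x_{ij})$, define its corner sums and its centred height function by
$$\sigma(p,q)=\sum_{i\le p,\ j\le q}x_{ij},\qquad g(p,q)=2\sigma(p,q)-p-q+\frac n2 .$$
The row and column prefix sums are $r(p,q)=\sigma(p,q)-\sigma(p-1,q)$ and $c(p,q)=\sigma(p,q)-\sigma(p,q-1)$.

A number $t$ is *feasible* at $v\in V$ if some QTSASM has $g(v)=t$. The point $v$ is *free* if it has more than one feasible value, and *fixed* otherwise. Every interior orbit meets the triangle $T=\{(p,q):1\le p\le q\le n-p\}$. As shown in Section 2, for $(p,q)\in T$ the values of $\sigma(p,q)$ on QTSASMs are the integers satisfying
$$\max\Bigl(0,\,p-\Bigl\lfloor \frac{n-q}2\Bigr\rfloor\Bigr)\le\sigma(p,q)\le M(p,q):=\min\Bigl(p,\Bigl\lfloor \frac q2\Bigr\rfloor\Bigr).\tag{1}$$
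So for $n\ge7$ the free points of $T$ are the points $(1,q)$ with $2\le q\le n-2$, all points with $2\le p\le (n-3)/2$, and, for even $n$, the point $(m-1,m)$.

**Definition.** Let $k\ge3$ be odd. A *crown* is a cyclic sequence $(u_i,f_i)_{i\in\mathbb Z/4k}$ in $V\times\mathbb R$, with $u_{i+k}=Ru_i$ and $f_{i+k}=-f_i$, such that:

- **(C1)** $f_i-1$ and $f_i+1$ are feasible at $u_i$;
- **(C2)** for even $i$ and odd $j$, we have $f_i-f_j\le d(u_i,u_j)$, with equality exactly when $j=i\pm1$;
- **(C3)** $d(u_{i-1},u_{i+1})=d(u_{i-1},u_i)+d(u_i,u_{i+1})$.

Even indices are *peaks* and odd indices are *valleys*. We identify crowns that differ by an even shift of indices. The numbers $f_i$ are determined by the points $u_i$, because (C2) gives their consecutive differences and $f_k=-f_0$.

**Theorem 1.** *For $n\ge7$, the facets of $P_n$ are exactly those defined by the following inequalities.*

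*__Bounds.__ The inequalities $\sigma(p,q)\le M(p,q)$ and $\sigma(p,n-q)\ge p-M(p,q)$, for the free points $(p,q)\in T$ satisfying one of:*

- **(B1)** $(p,q)=(1,n-2)$;
- **(B2)** *$q$ is odd, $q<2p$, and $(p+1,q)$ is not a free point of $T$;*
- **(B3)** *$n$ is even and $(p,q)=(m-1,m)$.*

*__Prefix inequalities.__*

- **(E1)** *$r(p,q)\ge0$ and $r(p,n-q)\le1$, for free $(p,q)\in T$ with $p\ge3$ and $q\le n-4$;*
- **(E2)** *$c(p,q)\ge0$, for $1\le p\le m-2$, $p<q\le n-p$ and $3\le q\le n-2$;*
- **(E3)** *$c(p,q)\le1$, for $3\le p\le m-2$ and $p<q\le n-p$.*

*__Crown inequalities.__ For every crown,*
$$\sum_{i=0}^{k-1}(-1)^ig(u_i)\le\frac12\sum_{i=0}^{k-1}d(u_i,u_{i+1})-1.\tag{2}$$

*These facets are pairwise distinct, except that the two bounds attached to $(p,q)$ coincide when $q\in\{p,n-p\}$.*

**Theorem 2.** *We have*
$$3^{\,n^2/32-O(n)}\le N_n\le(1+\sqrt2)^{\,n^2/4+O(n)}.$$

Call a full-dimensional simplex in $P_n$ with QTSASM vertices *unimodular* if its barycentric coordinates are affine functions of the matrix entries with integer coefficients.

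**Theorem 3.** *For every $n\not\equiv2\pmod4$, the polytope $P_n$ is a union of unimodular simplices. Hence it has the integer Carathéodory property and the integer decomposition property.*

Together with [6], Theorems 1 and 3 settle the facet structure and the integer Carathéodory property for all eight symmetry classes.

For example, the crown with $k=3$ and $u_0,u_1,u_2=(2,1),(2,2),(1,2)$ gives $x_{22}\ge0$, the simplest of Madarasi's Ferrers inequalities.

The following checks are not used in the proofs. Listing the three families by hand for $n=7,8,9$ gives $4+3+4=11$, $6+10+8=24$ and $5+16+24=45$ facets. The facets that are prefix inequalities are (E1)–(E3) and the bounds with $q\notin\{p,n-p\}$. For $n\ge9$ they number $n^2-7n+2$ if $n$ is odd and $n^2-7n+8$ if $n$ is even, which gives $20,46,68,80$ for $n=9,11,12,13$. All these values agree with the computer calculations in [6].

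**Sources of the methods.** Height functions are classical [7]. Lemma 4 and the use of single-orbit changes to compute dimensions come from [6]. The inequalities of Section 3 are odd-cycle inequalities of the kind studied by Gerards and Schrijver [3]. Rounding by arcs of a circle, positioned by a potential, is an idea from cyclic scheduling and circular colouring. For related decomposition theorems, see Gijswijt [4] and the result of Gerards reported in [8, p. 1207].

## 2. Height functions

For $v=(p,q)$, put $\|v\|=\max(|p-n/2|,|q-n/2|)$ and $-v=R^2v$. Then $d(v,\pm Rv)=2\|v\|$.

Call $t$ *proper* at $v$ if $t\in n/2-p-q+2\mathbb Z$, and *improper* if $t+1$ is proper. A number $t$ is proper at $v$ exactly when $-t$ is proper at $Rv$.

By the standard correspondence [7, 6], the map $X\mapsto g$ sends the QTSASMs bijectively to the set $H$ of functions on $V$ satisfying:

- **(H1)** $g(v)$ is proper at $v$;
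- **(H2)** $g(Rv)=-g(v)$;
- **(H3)** $|g(u)-g(v)|\le d(u,v)$;
- **(H4)** $g(0,q)=n/2-q$.

We identify $P$ with $\operatorname{conv}H$. The prefix inequalities become the *edge inequalities* $g(u)-g(u')\le1$ for adjacent $u,u'$.

**Lemma 4** ([6]). *Let $S\subseteq V$ be $R$-invariant and contain the boundary. If $\varphi:S\to\mathbb R$ satisfies (H1)–(H4) on $S$, then the set $H_\varphi=\{g\in H:g|_S=\varphi\}$ is non-empty.*

*Proof.* The functions $\varphi^+(v)=\min_{s\in S}(\varphi(s)+d(s,v))$ and $\varphi^-(v)=\max_{s\in S}(\varphi(s)-d(s,v))$ extend $\varphi$ and satisfy (H1) and (H3). Moreover $\varphi^\pm(Rv)=-\varphi^\mp(v)$.

Let $g_0(v)$ be a proper value of least absolute value. When this value is $\pm1$, choose the signs to alternate along each orbit. This is possible because for even $n$ we have $4\mid n$, so $0$ is proper at the centre. Then $g_0$ satisfies (H1)–(H3), and the pointwise median of $\varphi^-,g_0,\varphi^+$ lies in $H_\varphi$. ∎

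We call such a set $H_\varphi$ a *class*, and leave the boundary values implicit. Applying Lemma 4 to the boundary and one further orbit shows that the feasible values at $v=(p,q)$ are the proper $t$ with
$$|t|\le\|v\|,\qquad |p+q-n|-\frac n2\le t\le \frac n2-|p-q|.\tag{3}$$
On $T$ this is (1). Let $L(v)$ and $U(v)$ be the least and greatest feasible values. Both functions satisfy (H3), and $L(v)=-U(Rv)$.

**Lemma 5.** *The values of $g(w)$ on a class $H_\varphi$ are the feasible $t$ with $|t-\varphi(s)|\le d(w,s)$ for all $s\in S$. If there is more than one such value, then $H_\varphi$ contains two functions that differ exactly on the orbit of $w$.*

*Proof.* The first claim follows from Lemma 4.

For the second, choose $t$ such that both $t\pm1$ occur. Then $|t|\le\|w\|-1$, and $|t-\varphi(s)|\le d(w,s)-1$ for $s\in S$. Prescribe $t+1$ at $w$ and $t$ at its four neighbours, and extend by (H2). We check (H3) for all pairs of prescriptions. This also shows that prescriptions at the same point agree.

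Comparisons with $S$ follow from the triangle inequality. Two values prescribed around $\pm w$ are equal, or differ by $1$ and sit at points of opposite parity. Finally, compare a prescription around $w$ with one around $\pm Rw$, and suppose $e\in\{0,1,2\}$ of the two are at the centres of their neighbourhoods. The values differ by at most $2|t|+e$, and the distance is at least $2\|w\|-2+e$.

So the prescription extends to a member of $H_\varphi$. Changing its value at $w$ to $t-1$, and the rest of that orbit accordingly, gives a second member. ∎

Consequently, $\operatorname{aff}P$ is defined by (H2) and the values at the fixed points. If $V_0$ contains one point of each free orbit, then the values on $V_0$ are coordinates on $\operatorname{aff}P$. Put $D=|V_0|=\dim P$.

## 3. Odd-cycle inequalities and the proof of Theorem 3

Let $Q$ be the set of points of $\operatorname{aff}P$ that satisfy all edge inequalities.

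A *zigzag* is a sequence $(u_i,f_i)_{i\in\mathbb Z}$, together with an odd $k\ge1$, such that $f_i$ is improper at $u_i$ and
$$u_{i+k}=Ru_i,\qquad f_{i+k}=-f_i,\qquad(-1)^i(f_i-f_{i+1})\ge d(u_i,u_{i+1}).$$
The affine function $y_i=(-1)^i(g(u_i)-f_i)$ on $\operatorname{aff}P$ depends only on $i$ modulo $k$. On $Q$ we have
$$y_i+y_{i+1}\le0,\tag{4}$$
so $y_0+\dots+y_{k-1}\le0$. On $H$ this is a sum of an odd number of odd integers. Hence
$$y_0+\dots+y_{k-1}\le-1\tag{5}$$
is valid on $P$. Every crown is a zigzag, and for a crown (5) is the same as (2).

**Proposition 6.** *Let $Q^*$ be the set of points of $Q$ satisfying (5) for the finitely many zigzags with $k\le D$ and all $|f_i|\le n/2+1$. Every point of $Q^*$ lies in a unimodular simplex with vertices in $H$. In particular, $Q^*=P$.*

*Proof.* The union of these simplices is closed, and $Q^*\supseteq P$ is convex and full-dimensional. So it suffices to treat a point $g\in Q^*$ for which $1$ and the numbers $\sigma(v)$, $v\in V_0$, are linearly independent over $\mathbb Q$.

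For free $v$, let $f(v)$ be the unique improper number with $|g(v)-f(v)|<1$. Put
$$\xi(v)=\tfrac12\bigl(g(v)-f(v)+1\bigr)\in(0,1).$$
This is the fractional part of $\sigma(v)$. We have $f(Rv)=-f(v)$ and $\xi(Rv)=1-\xi(v)$. For adjacent $u,v$, the edge inequalities give two facts.

- If both are free, then $|f(u)-f(v)|=1$, and $f(u)=f(v)+1$ implies $\xi(u)\le\xi(v)$.
- If $v$ is free and $u$ is fixed, then $f(v)=g(u)$.

*Step 1: a potential.* Let $G$ be the grid graph induced on the free points. It lies in the plane punctured at the centre, so $G/R$ is drawn without crossings in an annulus. Let $\widetilde G$ be the preimage of $G$ in the universal cover of the punctured plane. Let $\widetilde R$ be the lift of $R$ that changes the polar angle by a quarter turn. We claim that there is a real function $\theta$ on the vertices of $\widetilde G$ with
$$\theta(\widetilde Rv)=\theta(v)+1,\qquad|\theta(u)-\theta(v)|\le|\xi(u)-\xi(v)|\quad\text{for every edge }uv.\tag{6}$$

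This is a system of difference constraints with one unknown for each vertex of $G/R$. Give the edge $uv$ length $|\xi(u)-\xi(v)|$. By the negative-cycle criterion, (6) is solvable if every simple cycle of $G/R$ that lifts to a path from $v$ to $\widetilde R^jv$ has length at least $|j|$. A simple closed curve in an annulus has $|j|\le1$, so we need only consider $j=1$.

Lift such a cycle to a two-way infinite walk in $G$. Let $u_i$ be the successive local extrema of $f$ along the walk, with maxima at even indices, and put $f_i=f(u_i)$. One traversal of the cycle exchanges maxima and minima, so it contains an odd number $k\le D$ of extrema. Thus $(u_i,f_i)$ is one of the zigzags defining $Q^*$. Since $\xi$ is monotone between consecutive extrema, the length of the cycle is
$$\sum_{i=0}^{k-1}(-1)^i\bigl(\xi(u_{i+1})-\xi(u_i)\bigr)=-\sum_{i=0}^{k-1}y_i\ge1.$$
This proves the claim.

In each component of $G/R$ choose a root, and require $\theta=\xi$ at one lift of it. The solutions of (6) then form a non-empty polytope. Take $\theta$ to be a vertex of it. The edges on which (6) is tight connect each component, since otherwise $\theta$ could be shifted by $\pm\varepsilon$ on a part not containing the root.

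*Step 2: rounding.* Put $a=(\theta-\xi)/2$ and $b=(\theta+\xi)/2$. Then $a(\widetilde Rv)=b(v)$ and $b(\widetilde Rv)=a(v)+1$. Hence the arc $I(v)=[a(v),b(v))$ of $\mathbb R/\mathbb Z$ is well defined for each free $v\in V$. It has length $\xi(v)$, and $I(Rv)$ is its complement. By (6), if $u,v$ are adjacent and $f(u)=f(v)+1$, then $I(u)\subseteq I(v)$.

For $\tau\in\mathbb R/\mathbb Z$, let $g_\tau$ equal $g$ at fixed points, and at free points put
$$g_\tau(v)=\begin{cases}f(v)+1,&\tau\in I(v),\\ f(v)-1,&\tau\notin I(v).\end{cases}$$
Complementarity gives (H2). The inclusions, together with the two facts above, give (H3). Hence $g_\tau\in H$. Also $\int g_\tau\,d\tau=g$.

*Step 3: unimodularity.* Modulo $1$, each orbit has one pair of endpoints $\{a,b\}$. Each root has the endpoint $0$. Along a tight edge $uv$ we have $a(u)=a(v)$ or $b(u)=b(v)$. By induction along a tight spanning forest, there are at most $D+1$ endpoints in total, and all lie in the group $\Lambda=\mathbb Z+\sum_{v\in V_0}\mathbb Z\,\sigma(v)$.

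The endpoints cut the circle into at most $D+1$ intervals. On each of them $g_\tau$ is constant, and their lengths $\lambda_j$ lie in $\Lambda$. Let $\mathbf s=(1,(\sigma(v))_{v\in V_0})$. Let $B$ be the integer matrix whose columns are the corresponding vectors for the functions $g_\tau$, one for each interval. Then $\mathbf s=B\lambda$, and $\lambda=C\mathbf s$ for some integer matrix $C$.

Linear independence over $\mathbb Q$ forces $BC$ to be the identity matrix of order $D+1$. So there are exactly $D+1$ intervals, and $B$ has an integer inverse. The functions $g_\tau$ therefore span a unimodular simplex containing $g$. ∎

*Proof of Theorem 3.* The first statement is Proposition 6. If $X\in\nu P$ is an integer matrix, choose a unimodular simplex containing $X/\nu$. The barycentric coordinates of $X/\nu$, multiplied by $\nu$, are non-negative integers with sum $\nu$. ∎

## 4. Crown facets

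### 4.1 Necessity

**Proposition 7.** *A facet $\Phi$ that is defined neither by an edge inequality nor by a bound $g(v)\le U(v)$ is defined by a crown inequality.*

*Proof.* By Proposition 6, $\Phi$ is defined by (5) for some zigzag. Among all such zigzags, choose one with $k$ minimal. Then $k\ge3$, since $k=1$ gives a bound.

A relative interior point of $\Phi$ strictly satisfies every edge inequality that is non-constant on $\operatorname{aff}P$. It is therefore a relative interior point of $Q$. This gives:

$(*)$ An affine function that is non-positive on $Q$ and vanishes on $\Phi$ vanishes on $\operatorname{aff}P$.

*Every $u_i$ is free.* On $Q$, summing (4) over disjoint pairs covering all residues except $i$ gives $\sum_j y_j\le y_i$. Summing over the remaining pairs gives $\sum_jy_j\le-y_i$. If $u_i$ were fixed, then $y_i$ would be a constant odd integer. So (5) would hold on $Q$, contradicting $(*)$.

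*Defects.* For $g\in H\cap\Phi$, the $k$ numbers $y_i+y_{i+1}$ are non-positive even integers with sum $-2$. So exactly one is non-zero, and we call that pair $(i,i+1)$ the *defect* of $g$. As $k$ is odd, the defect determines $y$: we have $y_i=y_{i+1}=-1$, and the other values alternate $1,-1,\dots,1$.

Every pair occurs as a defect. Otherwise $y_i+y_{i+1}$ vanishes on $\Phi$, and hence on $\operatorname{aff}P$ by $(*)$. Since $u_i$ is free, this forces $u_{i+1}=\pm u_i$ and $f_{i+1}=f_i$. The zigzag condition then gives $u_{i+1}=u_i$. Deleting all terms with indices congruent to $i$ or $i+1$ modulo $k$ leaves a shorter zigzag with the same inequality, a contradiction.

*Condition (C1).* Since every defect occurs, each $y_i$ takes both values $\pm1$ on $H$.

*Condition (C2).* Each $y_i+y_{i+1}$ vanishes at some $g\in H$. By (H3), it follows that $(-1)^i(f_i-f_{i+1})=d(u_i,u_{i+1})$.

Now let $i$ be even and $j$ odd, with $j\not\equiv i\pm1\pmod{4k}$. Suppose first that $j\not\equiv i\pm1\pmod k$. Then some $g\in H$ has $y_i=y_j=1$. This is clear if $j\equiv i\pmod k$. Otherwise, one of the two arcs between $i$ and $j$ in $\mathbb Z/k$ has odd length at least $3$, and we place the defect on its second edge. Hence $f_i-f_j+2\le d(u_i,u_j)$.

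In the remaining case, $u_j=-u_l$ and $f_j=f_l$ for some $l=i\pm1$. We use the inequality
$$\max\bigl(d(u,v),d(u,-v)\bigr)\ge\|u\|+\|v\|.$$
It is clear if both norms are attained in the same coordinate. If they are not, the sum of the two distances is at least $2\|u\|+2\|v\|$. By (C1) and (3),
$$d(u_i,u_l)=f_i-f_l\le\|u_i\|+\|u_l\|-2 .$$
Therefore $d(u_i,u_j)>f_i-f_j$.

*Condition (C3).* If it fails at $i$, some neighbour $u'$ of $u_i$ is closer to both $u_{i-1}$ and $u_{i+1}$. Replace $(u_i,f_i)$ by $(u',f_i-(-1)^i)$, and its rotations accordingly. This gives another zigzag, with new term $y_i'$, and
$$y_i-y_i'=(-1)^i\bigl(g(u_i)-g(u')\bigr)-1\le0\quad\text{on }Q.$$
Since (5) holds for the new zigzag, $y_i-y_i'$ vanishes on $\Phi$. It is not constant on $\operatorname{aff}P$, because $u_i$ is free and $u'\ne\pm u_i$. This contradicts $(*)$. ∎

### 4.2 Sufficiency

**Proposition 8.** *Every crown inequality defines a facet, and distinct crowns give distinct facets.*

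*Proof.* We begin with two observations.

**(a)** *If $i\ne j$ and $f_i-f_j\ge d(u_i,u_j)$, then $i$ is a peak and $j=i\pm1$.*

Write $j\preceq i$ when $f_i-f_j\ge d(u_i,u_j)$. This relation is transitive. If $i,j$ are peaks and $j\preceq i$, then $j\pm1\preceq i$, so (C2) gives $i=j$. The case of two valleys is symmetric. If $j$ is a peak and $i$ a valley, then each of $j\pm1$ is consecutive to each of $i\pm1$, which is impossible. The remaining case is (C2).

In particular, the $u_i$ are distinct. By parity, $|f_i-f_j|\le d(u_i,u_j)-2$ for distinct non-consecutive $i,j$.

**(b)** *A point $z$ lying on a shortest path from $u_i$ to $u_{i-1}$, and on one from $u_i$ to $u_{i+1}$, equals $u_i$.*

Indeed, $d(u_{i-1},u_{i+1})\le d(u_{i-1},u_i)+d(u_i,u_{i+1})-2d(z,u_i)$, and (C3) applies.

*Tight classes.* For a valley $a$, define
$$\varphi_a(u_i)=\begin{cases}f_i+1,& i\in\{a,\dots,a+k-1\}\pmod{2k},\\ f_i-1,&\text{otherwise.}\end{cases}$$
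We say that $i$ is *raised* or *lowered* accordingly. These values are feasible and satisfy (H2). They satisfy (H3) for non-consecutive indices by (a). Whenever two consecutive indices are shifted differently, the valley is raised and the peak is lowered, so (H3) holds there too.

Thus $\varphi_a$ defines a non-empty class $H_a$, on which (5) is tight. Passing from $H_a$ to $H_{a+2}$ changes $(y_i)_{i\in\mathbb Z/k}$ by $2(e_a-e_{a+1})$. These differences span a space of dimension $k-1$. By Lemma 5, the face has dimension $D-1$ once we prove the following.

**Claim.** *For each free $w\notin\{u_i\}$, the value $g(w)$ is non-constant on some $H_a$.*

The intervals $[L(w)+1,U(w)-1]$ and $[f_i-d(w,u_i),f_i+d(w,u_i)]$ have endpoints improper at $w$. They meet pairwise, by (a), (C1) and the Lipschitz property of $L$ and $U$. So they contain a common improper number $t$. Put
$$I^-=\{i:t-f_i=d(w,u_i)\},\qquad I^+=\{i:f_i-t=d(w,u_i)\}.$$
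For every other $i$, parity gives $|t-f_i|\le d(w,u_i)-2$. It suffices to find $a$ such that $\varphi_a$ raises $I^-$ and lowers $I^+$. For then $|t-\varphi_a(u_i)|\le d(w,u_i)-1$ for all $i$, and both $t\pm1$ occur on $H_a$.

*Case 1: both sets are non-empty.* For $i\in I^+$ and $j\in I^-$ we have $f_i-f_j=d(u_i,w)+d(w,u_j)$. By (a), $i$ is a peak, $j=i\pm1$, and $w$ lies on a shortest path between $u_i$ and $u_j$. By (b), both sets are singletons. Take $a=j$ if $i=j-1$, and $a=j-k+1$ if $i=j+1$.

*Case 2: one set is empty.* Replacing $(w,t)$ by $(Rw,-t)$ if necessary, assume $I^+=\emptyset$. If a peak lies in $I^-$, then so do both its neighbours.

We show that any two valleys in $I^-$ have cyclic distance at most $k-1$ in $\mathbb Z/4k$. The valleys of $I^-$ then lie in an interval $\{a,\dots,a+k-1\}$ with $a$ a valley. So do its peaks, and $\varphi_a$ is as required.

The assignments $u_i\mapsto f_i$ and $R^jw\mapsto(-1)^jt$ satisfy (H3). Extend them to a $1$-Lipschitz function $F$ on $V$. Join consecutive points $u_i$ by shortest grid paths, called *segments*, chosen compatibly with $R$. Along each segment, $F$ falls by $1$ at every step from the peak to the valley.

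If two segments meet, then the valley of each is $\preceq$ the peak of the other. By (C2) and (b), they are consecutive and meet only in their common end. So the segments form an $R$-invariant simple closed curve $\Gamma$. Since $I^+=\emptyset$, we have $w\notin\Gamma$.

For a valley $j\in I^-$, take a shortest path $\pi_j$ from $w$ to $u_j$. On it, $F(z)=t-d(w,z)$. Let $z_j$ be its first point on $\Gamma$, and suppose $z_j$ lies on a segment with peak $b$. Then
$$f_b-f_j=d(u_b,z_j)+d(z_j,u_j).$$
So $b=j\pm1$, and by (b), $z_j$ lies on a segment ending at $u_j$. We may therefore choose $\pi_j$ to follow that segment from $z_j$ to $u_j$. Then $\pi_j\cap\Gamma$ is an arc containing $z_j$ and $u_j$.

No such path $\pi_j$ meets a rotated path $R\pi_{j'}$, where $j'=j$ is allowed. At a common point $z$ we would have
$$t-d(w,z)=F(z)=-t+d(Rw,z).$$
This gives $t\ge\|w\|$, although $t+1$ is feasible at $w$.

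Suppose two valleys $j,j'\in I^-$ have cyclic distance greater than $k-1$. This distance is even, so we may assume $j+k<j'\le j+2k$. Then $u_j,Ru_j,u_{j'},Ru_{j'}$ occur in this cyclic order on $\Gamma$. By the disjointness just proved, so do $z_j,Rz_j,z_{j'},Rz_{j'}$.

Now $\pi_j\cup\pi_{j'}$ contains a path from $z_j$ to $z_{j'}$ whose interior avoids $\Gamma$. This path and its image under $R$ are disjoint, lie on the same side of $\Gamma$, and have alternating endpoints on $\Gamma$. This contradicts the Jordan curve theorem, and proves the Claim.

*Distinctness.* The equation of a facet in the coordinates $V_0$ is unique up to scaling. So the facet determines the sets of peak points and valley points. On its vertices, $g(u_i)$ takes exactly the values $f_i\pm1$, by the description of defects in Section 4.1. This recovers the $f_i$. Condition (C2) then recovers the cyclic order, and $u_{i+k}=Ru_i$ fixes its direction. ∎

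## 5. Bounds and prefix inequalities

Let $n\ge7$, and put $\rho(u,v)=\min(d(u,v),d(u,-v))$. This is an $R$-invariant pseudometric with $\rho(w,Rw)=2\|w\|$.

Reversing the columns of a matrix preserves $P$. It replaces $\sigma(p,q)$ by $p-\sigma(p,n-q)$, and $g(p,q)$ by $-g(p,n-q)$. The lists in Theorem 1 are invariant under this *mirror symmetry*.

We also use that $\sigma$ is non-decreasing in both arguments and that $\sigma(q,n-p)=q-\sigma(p,q)$. Hence, for $(p,q)\in T$,
$$\sigma(p,q)=q/2\quad\Longrightarrow\quad\sigma\equiv q/2\ \text{ on }[p,q]\times[q,n-p].\tag{7}$$
This rectangle is the union of the shortest paths from $(p,q)$ to $R(p,q)$.

### 5.1 Bounds

By symmetry, it suffices to consider $\sigma(v)\le M(v)$, that is $g(v)\le U(v)$, for free $v=(p,q)\in T$. By Lemma 5, this defines a facet exactly when equality leaves every other free orbit non-constant.

*Unlisted points do not give facets.* Assume equality holds. Every unlisted point falls under one of three cases.

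- If $q\ge2p$, then $\sigma(p,q)=p$, which forces $\sigma(1,n-2)=1$. This is another free orbit unless (B1) holds.
- If $q<2p$ and $(p+1,q)$ is a free point of $T$, then $M(p+1,q)=M(p,q)$. So $\sigma(p+1,q)$ is constant.
- If $q<2p$ is even and (B3) fails, then $2\le p\le(n-3)/2$. The rectangle in (7) contains a free point of another orbit: $(p,n-p)$ if $p<q<n-p$, $(p,p+1)$ if $q=p$, and $R(p,p+1)$ if $q=n-p$.

*Listed points give facets.* By Lemma 5, on the class $g(v)=U(v)$ the maximum of $g(w)$ is
$$a(w)=\min\{U(w),\ \rho(Rv,w)-U(v)\}.$$
Suppose a free $w$ outside the orbit of $v$ is constant, so that $a(w)+a(Rw)=0$. After rotating $w$ if necessary, either
$$\rho(v,w)+\rho(Rv,w)=2U(v)\qquad\text{or}\qquad U(v)-U(w)=d(v,w).$$

The first equation forces $U(v)=\|v\|$, that is, $M(v)=q/2$. Among the listed points this happens only for (B3), where $\|v\|=1$. Then $w$ is the centre or one of its four diagonal neighbours. These are all fixed, a contradiction.

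Under the second equation, the neighbour $v'$ of $v$ on a shortest path to $w$ has $U(v')=U(v)-1$. It is free, since otherwise $g(w)\ge U(v')-d(v',w)=U(w)$ on all of $H$. Reflections in the two diagonals preserve $U$ and freeness, so we may assume $v'\in T$.

But at each listed point, the formula for $M$ in (1) gives $M(v')=M(v)$ for free $v'\in T$ of the form $(p-1,q)$ or $(p,q-1)$. It gives $M(v')=M(v)+1$ for free $v'\in T$ of the form $(p+1,q)$ or $(p,q+1)$. In every case $U(v')=U(v)+1$, a contradiction.

### 5.2 Edges

An edge inequality with a fixed end is constant or involves a single free orbit, so it contributes no further facet. An edge with two free ends joins different orbits and has exactly one rotation inside $T$. Its inequality cannot define a facet if equality makes some free point constant.

*Unlisted inequalities do not give facets.* Up to mirror symmetry, there are three kinds.

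- **$r(p,q)\ge0$ with $q\ge n-3$.** By (1), $\sigma(p,q)\ge p-1\ge\sigma(p-1,q)$. So equality fixes $\sigma(p,q)$.
- **$r(2,q)\ge0$, $c(1,q)\le1$ and $c(2,q)\le1$.** The mirror image of (7) at $(1,2)$ shows that $\sigma(2,1)=1$ forces $\sigma(1,j)=0$ and $\sigma(2,j)=1$ for $1\le j\le n-2$. This makes the three inequalities strict. So equality forces $\sigma(2,1)=0$.
- **Edges within row $m-1$, for odd $n$.** This row meets three orbits, any two of which contain adjacent points. Each point has feasible values $\{\frac12,-\frac32\}$ or $\{-\frac12,\frac32\}$. Consider equality in $g(u)-g(u')\le1$. If $U(u)=\frac12$, it fixes $g(u)$. Otherwise it forces $|g|=\frac32$ at $u$ or $u'$. Then $|g|=\frac12$ on the third orbit, which is therefore constant.

For the listed inequalities we use the following lemma.

**Lemma 9.** *Let $u,u'$ be adjacent free points with $U(u)-L(u')\ge3$. If $g(u)-g(u')\le1$ does not define a facet, then there is a point $w$ such that:*

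1. *the feasible values at $w$ are exactly $\|w\|$ and $\|w\|-2$;*
2. *some rotation of the edge $uu'$ lies on a shortest path from $w$ to $Rw$;*
3. *$g(w)=\|w\|$ forces $g(u)-g(u')=-1$.*

*Proof.* Put $s=U(u)-1$, and consider the prescriptions $g(u)=s\pm1$, $g(u')=s-1\pm1$. These values are feasible, and
$$|g(u)+g(u')|=2\max(|g(u)|,|g(u')|)-1\le2\max(\|u\|,\|u'\|)-1\le\rho(u,Ru').$$
So they define non-empty classes $H_\pm$ inside the face. Since the face is not a facet, Lemma 5 gives a free $w$, outside the orbits of $u$ and $u'$, that is constant on each of $H_+$ and $H_-$.

Put $A(w)=s-1+\rho(w,u')$ and $B(w)=-s+\rho(Rw,u)$. By Lemma 5, the maximum of $g(w)$ on $H_\pm$ is
$$a_\pm(w)=\min\{U(w),\,A(w)\pm1,\,B(w)\mp1\};$$
the constraints from $\pm u$ and $\pm Ru'$ follow from these by the triangle inequality. Constancy means $a_\pm(w)+a_\pm(Rw)=0$.

If $a_+(w)>a_-(w)$, then $a_+(w)=A(w)+1$ and $a_+(Rw)=B(Rw)-1$. Adding gives $\rho(w,u')+\rho(w,u)=1$, which is impossible. The same applies to $Rw$. So $g(w)$ has one common value $a$ on both classes.

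Replacing $w$ by $Rw$ if necessary, assume $a<U(w)$. Then $A(w)=B(w)=a+1$, and
$$2\|w\|\le\rho(w,u')+1+\rho(u,Rw)=2(a+2)\le2U(w)\le2\|w\|.$$
Equality holds throughout. This gives statements 2 and 3, and also $U(w)=\|w\|=a+2$.

If $a>L(w)$, the same argument applies to $Rw$. It gives $a=0$, $\|w\|=2$ and $A(w)=B(w)=A(Rw)=B(Rw)=1$. But by the triangle inequality, these four numbers have sum at least $4\|w\|-2=6$. Hence $a=L(w)$, which proves statement 1. ∎

*Listed inequalities give facets.* By (1), the number $(U(u)-L(u')-1)/2$ has the following values.

| Inequality | Value | $a$ | $b$ |
|---|---|---|---|
| $r(p,q)\ge0$ | $\min(p-1,\,a,\,b-1,\,a+b-p)$ | $\lfloor q/2\rfloor$ | $\lfloor (n-q)/2\rfloor$ |
| $c(p,q)\ge0$ | $\min(p,\,a,\,b,\,a+b-p)$ | $\lfloor (q-1)/2\rfloor$ | $\lfloor (n-q)/2\rfloor$ |
| $c(p,q)\le1$ | $\min(p,\,a,\,b,\,a+b-p)-1$ | $\lfloor q/2\rfloor$ | $\lfloor (n-q+1)/2\rfloor$ |

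Each is at least $1$ in the ranges (E1)–(E3), so Lemma 9 applies.

Suppose a listed inequality is not a facet, and take $w$ from the lemma. By mirror symmetry, we may assume that the condition $g(w)=\|w\|$ reads $\sigma(p_0,q_0)=q_0/2$, where $(p_0,q_0)\in T$ is in the orbit of $w$. Then $q_0$ is even. Since there are exactly two feasible values, (1) gives
$$\max(0,\ p_0-m+q_0/2)=q_0/2-1.$$
So $p_0=m-1$ or $q_0=2$.

If $p_0=m-1$, every point of the rectangle (7) has norm at most $n/2-m+1$. But each listed edge has an end in a row $p\le m-2$ of $T$, where the norm is larger. This contradicts statement 2.

If $q_0=2$, the rectangle is $[p_0,2]\times[2,n-p_0]$. Its only possible edges outside $T$ are rotations of those for $c(1,2)$ and $r(2,2)$, which are not listed. So our inequality is $c(p,q)\ge0$ for an edge of this rectangle. By (7), $\sigma(p_0,2)=1$ makes it tight, contradicting statement 3.

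*Proof of Theorem 1.* Combine Propositions 7 and 8 with Sections 5.1 and 5.2. The three families involve one, two, and at least three free orbits, respectively, so they are disjoint. Distinctness within the first two families follows from uniqueness of facet equations, since the only distinct points of $T$ in a common orbit are $(p,p)$ and $(p,n-p)$. ∎

## 6. Proof of Theorem 2

There are $O(n^2)$ bounds and prefix inequalities, so it suffices to count crowns.

### Upper bound

Label the peak points of a crown $+$, its valley points $-$, and all other points $0$. The facet is determined by the labels on $\{1,\dots,m\}^2$, which meets every interior orbit. By observation (a) in Section 4.2, adjacent points never carry the same non-zero label.

The number $W_m$ of words of length $m$ over $\{0,+,-\}$ with this property satisfies $W_m=2W_{m-1}+W_{m-2}$. So there are at most $W_m^{\,m}=(1+\sqrt2)^{n^2/4+O(n)}$ crowns.

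### Lower bound

We build a long winding path and vary the heights along it.

Use the coordinates $\alpha=p+q-n$ and $\beta=p-q$. Grid points have $\alpha+\beta\equiv n\pmod2$, and grid steps are $(\pm1,\pm1)$. The distance $d$ becomes the maximum norm, $R(\alpha,\beta)=(-\beta,\alpha)$, and $\|v\|=(|\alpha|+|\beta|)/2$.

Let $J$ be the largest odd integer with $4J+5\le n/2$, and assume $J\ge3$. Define points $z_0,\dots,z_K$ as follows.

1. Go from $(4J,0)$ to $(4J,4J-2)$ in steps $(0,2)$.
2. Traverse the columns $\alpha=4J-4,4J-8,\dots,4$, alternately downwards and upwards between $\beta=4J-2$ and $\beta=6$, in steps of length $2$. Pass from column $\alpha$ to column $\alpha-4$ through the point $(\alpha-2,4J)$ at the top, or $(\alpha-2,4)$ at the bottom.
3. From $(4,4J-2)$, finish with $(2,4J)$ and $(0,4J)$.

If $n$ is odd, translate all these points by $(1,0)$. By construction,
$$d(z_j,z_{j+1})=2,\qquad d(z_i,z_j)\ge4\quad\text{for }|i-j|\ge2.\tag{8}$$
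For even $n$ we have $z_K=Rz_0$. For odd $n$, the points $z_K$ and $Rz_0$ are adjacent.

Join each pair $z_j,z_{j+1}$ through a common neighbour, called a *link*. All links have the same parity. Give them the improper height $\gamma$ with $|\gamma|\le\frac12$; thus $\gamma=0$ for even $n$. Give each $z_j$ one of the heights $\gamma\pm1$, subject to these end conditions:

- for even $n$, the heights of $z_0$ and $z_K$ are opposite;
- for odd $n$, the points $z_0,z_1,z_{K-1},z_K$ have height $-\gamma$.

Rotating this path, and negating heights at each quarter turn, gives a closed walk whose heights change by $\pm1$ at each step. Its local extrema are the $z_j$, the links between points of equal height, and their rotations. Since $R$ exchanges maxima and minima, their number per quarter is odd. We check that they form a crown.

*Condition (C1).* All heights are improper and have absolute value at most $\frac32$. All points satisfy $|\alpha|,|\beta|\le n/2-3$ and $\|v\|\ge5$. So (3) applies.

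*Conditions (C2) and (C3) for even $n$.* The first quarter lies in $\alpha,\beta\ge0$ and meets the axes only at its ends. Hence (8) holds cyclically for the $z_j$ together with their rotations. It follows that the links are distinct, and that each is adjacent only to the two points of the walk that it joins.

Consider two points of the walk whose height difference is at least their distance. They are either a link and one of its ends, or consecutive points $z_j,z_{j+1}$ of different heights, up to rotation. This gives (C2). Up to rotation, any three consecutive extrema lie on the subpath from some $z_{j-1}$ to $z_{j+1}$, with indices continued around the cycle. By (8) this is a shortest path, which gives (C3).

*Conditions (C2) and (C3) for odd $n$.* The same argument applies within each quarter. The first quarter lies in $\alpha\ge1$, $\beta\ge0$, with equality only at $z_K$ and $z_0$, respectively. So different quarters are disjoint, and the only edges between them are the rotations of the edge from $z_K$ to $Rz_0$.

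A point of the first quarter with height $\pm\frac32$ has $\alpha,\beta\ge4$. Its distance from the other quarters is thus at least $4$, which exceeds every height difference. This gives (C2). By the end conditions, three consecutive extrema that are not in one quarter are three consecutive vertices of the walk. This gives (C3).

*Counting.* There are $J(2J-4)$ steps $z_jz_{j+1}$ inside the columns between $\beta=6$ and $\beta=4J-2$. Each has two possible links. At each such step we have three options: change the height, or keep the height and use one of the two links.

Every sequence of options can be completed to meet the end conditions. Different sequences give different sets of extrema, and hence different facets by Proposition 8. Since $J=n/8-O(1)$,
$$N_n\ge3^{J(2J-4)}=3^{\,n^2/32-O(n)}.\qquad∎$$

The constants in Theorem 2 are not claimed to be sharp. It remains open whether $n^{-2}\log N_n$ converges, and whether $P_n$ has a unimodular triangulation.
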